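# Spectral averaging and high-frequency homogenization of Robin and Dirichlet boundary value problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the effective boundary condition for a periodic elliptic operator in a bounded domain at a non-degenerate extremum of an arbitrary spectral band. Under either an oscillating Robin condition or the Dirichlet condition, the slowly varying envelope of the solution satisfies the Dirichlet condition. The convergence holds in mean square over one real parameter, and exceptional values of the parameter do occur. For the Dirichlet problem in a strictly star-shaped domain, the parameter may be taken to be $1/\varepsilon$. In smooth domains we obtain the sharp rate $\varepsilon^{1/2}$ for the Robin problem and the rate $\varepsilon^{1/2-\sigma}$ for the Dirichlet problem. In dimensions two and three we also obtain the asymptotics of individual eigenvalues and eigenfunctions at the edge of a spectral gap.

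*Key words:* Homogenization; Robin boundary condition; Effective mass; Spectral averaging.

## 1. Introduction

This paper is concerned with boundary value problems for the operator
$$
\mathcal T_\varepsilon=\mathcal L_\varepsilon+\varepsilon^{-2}\big(V(x/\varepsilon)-E\big),\qquad \mathcal L_\varepsilon=-\operatorname{div}\big(A(x/\varepsilon)\nabla\big),
$$
in a bounded Lipschitz domain $\Omega\subset\mathbb R^d$, $d\ge2$, where $E\in\mathbb R$ is fixed. We consider two families of boundary conditions, indexed by $s\in[-1,1]$. The first is the oscillating Robin condition
$$
\varepsilon\frac{\partial u}{\partial\nu_\varepsilon}+\big(b(x/\varepsilon)+s\big)u=0\quad\text{on }\partial\Omega, \tag{R}
$$
where $\partial/\partial\nu_\varepsilon=n\cdot A(x/\varepsilon)\nabla$. In this case we put $\Omega_s=\Omega$. The second is
$$
u=0\quad\text{on }\partial\Omega_s,\qquad \Omega_s=\{\phi<\varepsilon s\}. \tag{D}
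$$
Here $\Omega=\{\phi<0\}$, where $\phi$ is smooth, equals a positive constant near infinity, and has $\nabla\phi\ne0$ on $\{\phi=0\}$. Thus $s$ moves the boundary by about one period.

Repeated indices are summed. Our assumptions on the coefficients are the following.

- Ellipticity: $A=(a_{ij})$ is real, symmetric and uniformly positive definite.
- Periodicity: $A$, $V$ and $b$ are real and $\mathbb Z^d$-periodic.
- Regularity: $A$ and $V$ are smooth, and $b$ is continuous.

No sign is imposed on $b$. We write $T_{\varepsilon,s}$ for the self-adjoint realization of $\mathcal T_\varepsilon$ in $L^2(\Omega_s)$ under (R) or (D).

For $V=0$, the operator describes the vibrations of a composite whose wavelength is comparable to its period. For $A=I$, it describes an electron in a finite crystal. The standard model of a semiconductor nanocrystal takes $E$ to be the edge of the conduction band and treats the electron as a free particle in a box, with an effective mass [9]. The vanishing of the envelope at the wall is an assumption of that model.

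When $V=E=0$, effective boundary conditions on curved boundaries are well understood. Geng and Zhuge [15] treated a positive Robin coefficient of order one in non-resonant Lipschitz domains, with rates in strictly convex domains. For oscillating Dirichlet and Neumann data, see [16, 5, 24]. The Dirichlet problem at the bottom of the spectrum is also understood for general $V$ [1]. All of these results rest on coercivity.

Above the bottom of the spectrum, the effective equation is known in the whole space [21, 4, 8]; see also [7, 14]. In a bounded domain, Allaire and Conca [3] described the limit of the spectrum of $\varepsilon^2\mathcal L_\varepsilon$, and [11] treats quasiperiodic media. The effective boundary condition lives on the finer scale $\varepsilon^2$ and is not seen in that limit. In one dimension, the answer is known to depend on where the boundary cuts the period cell [2, 22]. In two dimensions, an irrational cut fills every spectral gap with edge states [17], so the half-space problems that define boundary layers need not be solvable. To our knowledge, no effective boundary condition has been established above the bottom of the spectrum for a general domain in dimension $d\ge2$.

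We shall (i) identify this condition, (ii) prove convergence rates, and (iii) deduce the asymptotics of eigenvalues and eigenfunctions.

### 1.1. Qualitative homogenization

Set
$$
\mathcal H=-\operatorname{div}(A\nabla)+V,\qquad \mathcal H_jg=-\partial_i(a_{ij}g)-a_{ij}\partial_ig .
$$
For $k\in\mathbb R^d/2\pi\mathbb Z^d$, let $\mathcal N_k$ be the space of solutions of $\mathcal H\psi=E\psi$ for which $e^{-ik\cdot y}\psi$ is periodic. Fix a finite nonempty set $\mathcal K$ of quasi-momenta with $\mathcal N_k\neq\{0\}$. Arrange orthonormal bases of these spaces in a row $\Psi=(\psi_1,\dots,\psi_m)$. If $\langle\cdot\rangle$ denotes the mean value over $\mathbb R^d$, then $\langle\Psi^*\Psi\rangle=I$.

Suppose that the group velocity vanishes, that is,
$$
\langle\Psi^*\mathcal H_j\Psi\rangle=0,\qquad 1\le j\le d. \tag{1.1}
$$
Then we may define correctors $\chi_j$, whose entries have the same quasi-momenta as those of $\Psi$, and $m\times m$ matrices $\widehat a_{ij}$ by
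$$
(\mathcal H-E)\chi_j=-\mathcal H_j\Psi,\qquad \widehat a_{ij}=\big\langle\Psi^*(a_{ij}\Psi-\mathcal H_i\chi_j)\big\rangle . \tag{1.2}
$$
Since $\mathcal H_i$ is skew-adjoint, $\widehat a_{ij}^{\,*}=\widehat a_{ji}$.

**Definition 1.1.** We call $\Psi$ a *critical family* if (1.1) holds and $\widehat a_{ij}\xi_i\xi_j$ is positive definite for all real $\xi\ne0$, or negative definite for all real $\xi\neq 0$. The family is *complete* if $\mathcal N_k=\{0\}$ for every $k\notin\mathcal K$.

A gap edge attained at finitely many points by a simple band with non-degenerate Hessians gives a complete critical family. The definition also allows multiple bands. An extremum embedded in another band gives a family that is not complete.

Let $\mathcal L_0=-\widehat a_{ij}\partial_i\partial_j$ be the self-adjoint operator in $L^2(\Omega;\mathbb C^m)$ with form domain $H^1_0$. Write $\Psi_\varepsilon(x)=\Psi(x/\varepsilon)$. For $f\in L^2(\Omega;\mathbb C^m)$ and $\operatorname{Im}z>0$, put
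$$
u_{\varepsilon,s}=(T_{\varepsilon,s}-z)^{-1}(\Psi_\varepsilon f),\qquad u_0=(\mathcal L_0-z)^{-1}f .
$$
Functions on $\Omega$ are extended by zero unless stated otherwise.

**Theorem 1.2.** *Let $\Psi$ be a critical family and $\Omega$ a bounded Lipschitz domain. In case (R),*
$$
\lim_{\varepsilon\to0}\int_{-1}^1\|u_{\varepsilon,s}-\Psi_\varepsilon u_0\|^2_{L^2(\Omega)}\,ds=0 .
$$

The limit does not depend on $b$, and no non-resonance condition is needed. Adding constants to $b$, we may replace $[-1,1]$ by any bounded interval. The theorem makes no claim about an individual value of $s$, such as the one giving the Neumann condition. For individual values the conclusion can be false (Remark 5.3).

### 1.2. Convergence rates

Fix an arbitrary $\sigma\in(0,1)$. Put $\vartheta_\varepsilon=1$ in case (R) and $\vartheta_\varepsilon=\varepsilon^{-\sigma}$ in case (D). Our main result is as follows.

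**Theorem 1.3.** *Let $\Psi$ be a critical family and $\Omega$ a bounded smooth domain. The following hold in both cases (R) and (D).*

*(i) If $f\in C^\infty(\overline\Omega;\mathbb C^m)$, then*
$$
\int_{-1}^1\|u_{\varepsilon,s}-\Psi_\varepsilon u_0\|^2_{L^2(\Omega_s)}\,ds\le C\vartheta_\varepsilon\,\varepsilon . \tag{1.3}
$$

*(ii) If $v\in L^2(\Omega;\mathbb C^m)$ and $0<\gamma<1$, then*
$$
\lim_{\varepsilon\to0}\int_{-1}^1\sup_{|t|\le\varepsilon^{-\gamma}}\big\|e^{-itT_{\varepsilon,s}}(\Psi_\varepsilon v)-\Psi_\varepsilon e^{-it\mathcal L_0}v\big\|^2_{L^2(\Omega_s)}\,ds=0 .
$$

Estimate (1.3) is sharp in case (R). In a star-shaped domain, moving the boundary amounts to changing $\varepsilon$, so the auxiliary parameter disappears.

**Corollary 1.4.** *In Theorem 1.3(i), assume that $x\cdot n>0$ on $\partial\Omega$. Let $u_\varepsilon\in H^1_0(\Omega)$ solve $(\mathcal T_\varepsilon-z)u_\varepsilon=\Psi_\varepsilon f$ in $\Omega$. Then*
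$$
\|u_\varepsilon-\Psi_\varepsilon u_0\|_{L^2(\Omega)}\le\varepsilon^{\frac12-\sigma}
$$
*whenever $1/\varepsilon$ lies outside a set $\mathcal E$ with $|\mathcal E\cap[R,R+1]|\le CR^{-\sigma}$ for $R\ge1$.*

Let us describe the proof. The two-scale expansion violates the boundary condition by $O(\varepsilon)$. Removing this defect with a cut-off leaves a residual of size $\varepsilon^{-1/2}$ in $L^2$. The residual is small in $H^{-1}$, but that is of no use without coercivity.

Instead of constructing the boundary layer, we estimate its mean square in $s$. In case (R) this follows from spectral averaging, a tool from the theory of random operators [18, 12]. In case (D) the operator does not depend linearly on $s$. There we introduce an auxiliary Robin problem with an imaginary coefficient, which imitates a displacement of the boundary into the complex domain. The resulting estimate, Theorem 4.1, holds at every energy and does not use periodicity.

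### 1.3. Eigenvalues and eigenfunctions

For $\mu\in\mathbb R$, let $m_\mu=\dim\ker(\mathcal L_0-\mu)$, which may be zero. Let $\Pi_{\varepsilon,s}(\mu,\delta)$ be the spectral projection of $T_{\varepsilon,s}$ for the interval $[\mu-\delta,\mu+\delta]$. Put $\ell_\varepsilon=|\ln\varepsilon|$ if $d=2$ and $\ell_\varepsilon=1$ if $d\ge3$.

**Theorem 1.5.** *Under the assumptions of Theorem 1.3, fix $\mu\in\mathbb R$.*

*(i) If $v\in\ker(\mathcal L_0-\mu)$ and $\varepsilon\le\delta\le1$, then*
$$
\int_{-1}^1\big\|\big(I-\Pi_{\varepsilon,s}(\mu,\delta)\big)\Psi_\varepsilon v\big\|^2_{L^2(\Omega_s)}\,ds\le C\vartheta_\varepsilon\frac{\varepsilon}{\delta}\|v\|^2_{L^2(\Omega)} .
$$

*(ii) If $\Psi$ is complete, there is $\delta_0=\delta_0(\mu)>0$ such that, for $\varepsilon\le\delta\le\delta_0$,*
$$
\int_{-1}^1\big(\operatorname{rank}\Pi_{\varepsilon,s}(\mu,\delta)-m_\mu\big)_+\,ds\le C\vartheta_\varepsilon\ell_\varepsilon\,\delta\,\varepsilon^{3-d}.
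$$

Part (ii) is an estimate of Wegner type [25] for the surface states. In the physical dimensions it justifies the particle-in-a-box model.

**Corollary 1.6.** *Let $d=2$ or $3$, let $\Omega$ be smooth, and let $\Psi$ be a complete critical family. Fix $0<\gamma<1$ and $M>0$. In both cases (R) and (D), the following hold for $s$ outside a set whose measure tends to zero with $\varepsilon$.*

*(a) For each eigenvalue $\mu\in[-M,M]$ of $\mathcal L_0$, exactly $m_\mu$ eigenvalues of $T_{\varepsilon,s}$, counted with multiplicity, lie within $\varepsilon^\gamma$ of $\mu$. The angle between the span of their eigenfunctions and $\Psi_\varepsilon\ker(\mathcal L_0-\mu)$ tends to zero.*

*(b) If $d=2$, then $T_{\varepsilon,s}$ has no other eigenvalues in $[-M,M]$.*

*If $x\cdot n>0$ on $\partial\Omega$, the same holds for the Dirichlet problem in $\Omega$ itself, with $1/\varepsilon$ outside a set of density zero.*

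Thus $\varepsilon^2\mathcal L_\varepsilon+V(x/\varepsilon)$ has eigenvalues $E+\varepsilon^2\mu+O(\varepsilon^{2+\gamma})$ for every $\gamma<1$. At an internal gap edge, the exceptional set in (b) is unavoidable for the Dirichlet problem in every domain (Remark 6.3).

### 1.4. Organization of the paper

Sections 2 and 3 contain the averaging theorem for (R) and the proof of Theorem 1.2. Section 4 contains the averaging theorem for (D). The rates are proved in Section 5 and the spectral results in Section 6. Throughout, $\varepsilon$ is small, and constants do not depend on $\varepsilon$, $s$ or $\delta$.

## 2. An Averaging Theorem

The following is the spectral averaging estimate of [18, 12], applied to a perturbation supported on the boundary. We include its short proof.

**Theorem 2.1.** *Let $\Omega$ be a bounded Lipschitz domain, $\operatorname{Im}z>0$ and $g\in L^2(\partial\Omega)$. Let $w_s\in H^1(\Omega)$ solve*
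$$
(\mathcal T_\varepsilon-z)w_s=0\ \text{ in }\Omega,\qquad \varepsilon\frac{\partial w_s}{\partial\nu_\varepsilon}+\big(b(x/\varepsilon)+s\big)w_s=g\ \text{ on }\partial\Omega .
$$
*Then*
$$
\int_{\mathbb R}\|w_s\|^2_{L^2(\Omega)}\,ds\le\frac{\pi}{\varepsilon\operatorname{Im}z}\|g\|^2_{L^2(\partial\Omega)} .
$$

*Proof.* Allow $s$ to be complex with $\operatorname{Im}s\le0$, and put $F(s)=\int_{\partial\Omega}w_s\bar g$. Testing the equation with $w_s$ and taking imaginary parts gives
$$
\operatorname{Im}F(s)=\varepsilon\operatorname{Im}z\,\|w_s\|^2_{L^2(\Omega)}+|\operatorname{Im}s|\,\|w_s\|^2_{L^2(\partial\Omega)} . \tag{2.1}
$$
This proves uniqueness. By the Fredholm alternative, $w_s$ exists and is holomorphic in $s$ near the closed lower half-plane.

By (2.1) and the Cauchy–Schwarz inequality, $y|F(-iy)|\le\|g\|^2_{L^2(\partial\Omega)}$ for $y>0$. The nonnegative harmonic function $\operatorname{Im}F$ dominates the Poisson integral of its boundary values. Hence
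$$
\frac1\pi\int_{\mathbb R}\frac{y^2}{s^2+y^2}\operatorname{Im}F(s)\,ds\le y\operatorname{Im}F(-iy)\le\|g\|^2_{L^2(\partial\Omega)} .
$$
Let $y\to\infty$ and use (2.1) for real $s$. ∎

For $U\in C^\infty(\mathbb R^d)$ and $\operatorname{Im}z>0$, define the *boundary corrector*, in either case (R) or (D), by
$$
W_sU=U-(T_{\varepsilon,s}-z)^{-1}(\mathcal T_\varepsilon-z)U\quad\text{in }\Omega_s .
$$
Then $(\mathcal T_\varepsilon-z)W_sU=0$, and $U-W_sU$ belongs to the domain of $T_{\varepsilon,s}$. With norms in $L^2(\Omega_s)$,
$$
\|u_{\varepsilon,s}-U\|\le\|W_sU\|+(\operatorname{Im}z)^{-1}\|(\mathcal T_\varepsilon-z)U-\Psi_\varepsilon f\| . \tag{2.2}
$$

In case (R), the boundary datum of $W_sU$ is $g_0+sg_1$, where $g_0=\varepsilon\,\partial U/\partial\nu_\varepsilon+b(x/\varepsilon)U$ and $g_1=U$. Applying Theorem 2.1 to $g_0$ and $g_1$ separately, we obtain
$$
\int_{-1}^1\|W_sU\|^2_{L^2(\Omega)}\,ds\le\frac{C}{\varepsilon\operatorname{Im}z}\int_{\partial\Omega}\big(|U|^2+|\varepsilon\nabla U|^2\big). \tag{2.3}
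$$

## 3. Qualitative Homogenization

We begin with the usual two-scale expansion [7, 4]. By (1.2) and the Fredholm alternative, there are smooth rows $\Upsilon_{ij}$, with the same quasi-momenta as $\Psi$, such that
$$
(\mathcal H-E)\Upsilon_{ij}=a_{ij}\Psi-\mathcal H_i\chi_j-\Psi\widehat a_{ij}.
$$
For $v\in C^\infty(\mathbb R^d;\mathbb C^m)$, set
$$
J_\varepsilon v=\Psi_\varepsilon v+\varepsilon\chi_j(x/\varepsilon)\partial_jv+\varepsilon^2\Upsilon_{ij}(x/\varepsilon)\partial_i\partial_jv .
$$

**Lemma 3.1.** *We have the pointwise estimates*
$$
\begin{aligned}
|J_\varepsilon v-\Psi_\varepsilon v|&\le C\big(\varepsilon|\nabla v|+\varepsilon^2|\nabla^2v|\big),\\
|\mathcal T_\varepsilon J_\varepsilon v-\Psi_\varepsilon\mathcal L_0v|&\le C\big(\varepsilon|\nabla^3v|+\varepsilon^2|\nabla^4v|\big),\\
|(\varepsilon\nabla)^jJ_\varepsilon v|&\le C_j\sum_{i=0}^{j+2}|(\varepsilon\nabla)^iv| .
\end{aligned}
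$$

*Proof.* The correctors and all their derivatives are bounded, which gives the first and third estimates. For the second, use the identity
$$
\mathcal T_\varepsilon\big(g(x/\varepsilon)h\big)=\varepsilon^{-2}\big((\mathcal H-E)g\big)h+\varepsilon^{-1}(\mathcal H_jg)\partial_jh-a_{ij}g\,\partial_i\partial_jh ,
$$
with the coefficients evaluated at $x/\varepsilon$. The terms of order $\varepsilon^{-2}$ and $\varepsilon^{-1}$ in $\mathcal T_\varepsilon J_\varepsilon v$ vanish, and those of order one add up to $\Psi_\varepsilon\mathcal L_0v$. ∎

In a Lipschitz domain, $u_0$ has to be regularized. We use Savaré's translation argument [23].

**Lemma 3.2.** *Let $\Omega$ be Lipschitz and let $v$ belong to the domain of $\mathcal L_0$. For small $r>0$ there are $v_r\in C_0^\infty(\mathbb R^d;\mathbb C^m)$ such that $v_r\to v$ in $H^1(\Omega)$ and $\mathcal L_0v_r\to\mathcal L_0v$ in $L^2(\Omega)$, and*
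$$
\|\nabla^jv_r\|_{L^2(\Omega)}\le C_jr^{\frac32-j}\quad(j\ge2),\qquad \|\nabla^jv_r\|_{L^2(\partial\Omega)}\le C_jr^{1-j}\quad(j\ge0).
$$
*Here $\mathcal L_0$ acts on $v_r$ as a differential operator.*

*Proof.* Multiplication by smooth functions preserves the domain of $\mathcal L_0$. By a partition of unity, we may therefore assume that there is an open cone $\Gamma$ such that $x+h\in\Omega$ whenever $x\in\overline\Omega$ is near $\operatorname{supp}v$ and $h\in\Gamma$ is small. For such $h$, the translate $v^h=v(\cdot-h)$ lies in $H_0^1(\Omega)$.

The Hermitian form $q$ of $\mathcal L_0$ is translation invariant, and it is definite by Plancherel's theorem. Thus
$$
c\|\nabla(v^h-v)\|_{L^2}^2\le|q(v^h-v,v^h-v)|=2\Big|\operatorname{Re}\int_\Omega\mathcal L_0v\cdot\overline{(v-v^h)}\Big|\le C|h| .
$$
Every small vector is a difference of two vectors in $\Gamma$ of comparable length. So $\|\nabla(v^h-v)\|^2_{L^2(\mathbb R^d)}\le C|h|$ for all small $h$.

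Translating the strip $\{\operatorname{dist}(x,\partial\Omega)<Cr\}$ out of $\Omega$, we see that the $L^2$ norm of $\nabla v$ on this strip is $O(r^{1/2})$. By the Poincaré inequality, the $L^2$ norm of $v$ there is $O(r^{3/2})$.

Choose $\rho\in C_0^\infty(\Gamma)$ with integral one, and put $v_r(x)=\int v(x+rh)\rho(h)\,dh$. In $\Omega$ this operation commutes with $\mathcal L_0$, which gives the convergence statements. The interior bound follows by placing $j-1$ derivatives on $\rho$ and subtracting $\nabla v(x)$ under the integral. The boundary bound follows by integrating
$$
|\nabla^jv_r(x)|^2\le Cr^{-2j-d}\int_{B(x,Cr)}|v|^2
$$
over $\partial\Omega$. ∎

*Proof of Theorem 1.2.* Apply Lemma 3.2 to $u_0$ with $r=\varepsilon^{3/5}$, and let $U=J_\varepsilon v_r$. By Lemma 3.1, $\|U-\Psi_\varepsilon u_0\|_{L^2(\Omega)}\to0$ and
$$
\|(\mathcal T_\varepsilon-z)U-\Psi_\varepsilon f\|_{L^2(\Omega)}\le o(1)+C\varepsilon r^{-3/2}+C\varepsilon^2r^{-5/2}\to0 .
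$$
Also, $U$ and $\varepsilon\nabla U$ are $O(r)$ in $L^2(\partial\Omega)$. By (2.3),
$$
\int_{-1}^1\|W_sU\|_{L^2(\Omega)}^2\,ds\le Cr^2/\varepsilon=C\varepsilon^{1/5}.
$$
The theorem now follows from (2.2). ∎

## 4. Auxiliary Robin Problems

In this section we work at unit scale. Let $\varphi\in C^\infty(\mathbb R^d)$ be real, with all derivatives of positive order bounded. Assume that $\{\varphi<4\}$ is bounded and that $|\nabla\varphi|\ge c_0>0$ on $\{|\varphi|<4\}$. For $|s|<2$, put $O_s=\{\varphi<s\}$ and $\Sigma_s=\partial O_s$. We write $\|G\|_N$ for the norm of $H^N(\{|\varphi|<3\})$.

Constants in this section may depend on $c_0$, on the ellipticity of $A$, and on bounds for $A$, $V$, $\nabla\varphi$ and their derivatives. They do not depend on the size of $O_s$.

**Theorem 4.1.** *For $\sigma\in(0,1)$ and $C_0>0$, there are $N$ and $C$ with the following property. Let $|\zeta|\le C_0$ and $0<\delta=\operatorname{Im}\zeta\le1$. Let $G$ be smooth, and let $w_s$ solve*
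$$
(\mathcal H-\zeta)w_s=0\ \text{ in }O_s,\qquad w_s=G\ \text{ on }\Sigma_s .
$$
*Then*
$$
\int_{-1}^1\|w_s\|^2_{L^2(O_s)}\,ds\le C\delta^{-1-\sigma}\|G\|_N^2 .
$$

For a single $s$, the squared norm can be of order $\delta^{-2}$. For the Laplacian, Theorem 4.1 is related to the boundary quasi-orthogonality estimate of Barnett and Hassell [6]. That estimate rests on a Rellich identity, which does not give uniform bounds for variable coefficients in large domains.

On $\{|\varphi|<4\}$, introduce the vector field and surface measure
$$
X=\frac{A\nabla\varphi\cdot\nabla}{A\nabla\varphi\cdot\nabla\varphi},\qquad d\omega=\frac{A\nabla\varphi\cdot\nabla\varphi}{|\nabla\varphi|}\,dS .
$$
Since $X\varphi=1$, the flow of $X$ carries each $\Sigma_s$ to the others. Moreover, $(n\cdot A\nabla w)\,dS=Xw\,d\omega$.

For $0<\eta\le1$, let $w=w_{s,\eta}$ solve the auxiliary Robin problem
$$
(\mathcal H-\zeta)w=0\ \text{ in }O_s,\qquad w+i\eta Xw=G\ \text{ on }\Sigma_s . \tag{4.1}
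$$
To first order in $\eta$, this is the Dirichlet condition on the surface $\varphi=s+i\eta$. Put
$$
F(s,\eta)=-\int_{\Sigma_s}Xw\,\overline G\,d\omega .
$$
Green's formula gives
$$
\operatorname{Im}F=\delta\|w\|^2_{L^2(O_s)}+\eta\int_{\Sigma_s}|Xw|^2\,d\omega . \tag{4.2}
$$
Hence (4.1) has a unique solution, which is smooth up to the boundary. Pulling back to a fixed domain shows that it depends smoothly on $(s,\eta)$ for $\eta>0$.

**Lemma 4.2.** *For each integer $k\ge2$, uniformly in $|s|<2$ and $0<\eta\le1$,*
$$
\|w\|_{H^k(O_s)}\le C_k\big(\|w\|_{L^2(O_s)}+\|G\|_{k+1}\big).
$$

*Proof.* Cover a collar of $\Sigma_s$ of fixed width by uniformly smooth charts $(y',t)$ with bounded overlap, in which $t=\varphi-s$ and $X=\partial_t$. Extend $G|_{\Sigma_s}$ constantly in $t$ and multiply by a cut-off in $t$. This gives $G_1$ with $G_1=G$ and $XG_1=0$ on $\Sigma_s$, and $\|G_1\|_{H^k}\le C\|G\|_{k+1}$. The function $u=w-G_1$ satisfies
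$$
u+i\eta\,\partial_tu=0\quad\text{on }\Sigma_s . \tag{4.3}
$$

For any smooth function satisfying (4.3), the product $Xu\,\bar u$ is purely imaginary on $\Sigma_s$. Therefore
$$
\int_{O_s}A\nabla u\cdot\nabla\bar u=-\operatorname{Re}\int_{O_s}\operatorname{div}(A\nabla u)\,\bar u . \tag{4.4}
$$
Put $h=-\operatorname{div}(A\nabla u)$. Then (4.4) gives $\|\nabla u\|_{L^2}^2\le C\|h\|_{L^2}\|u\|_{L^2}$.

Condition (4.3) is preserved by differentiation in $y'$, and by multiplication by cut-offs $\theta$ that are independent of $t$ near $t=0$. Apply (4.4) to $\theta\partial_{y'}^\alpha u$ with $|\alpha|=k-1\geq1$, and move one tangential derivative off $h$ by integration by parts. Summing over the charts, we obtain
$$
\sum_{\theta,\alpha}\|\nabla(\theta\partial_{y'}^\alpha u)\|_{L^2}^2\le C\|u\|_{H^k}\big(\|h\|_{H^{k-2}}+\|u\|_{H^{k-1}}\big).
$$
The remaining derivatives in the collar are recovered from the equation, and interior estimates apply outside the collar. Neither step involves $\eta$. Thus
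$$
\|u\|_{H^k}\le C\big(\|h\|_{H^{k-2}}+\|u\|_{H^{k-1}}\big).
$$
Since $h=(\zeta-V)w+\operatorname{div}(A\nabla G_1)$, the lemma follows by induction. ∎

We prove Theorem 4.1 by a differential inequality in $\eta$. This device goes back to Mourre [20] and was applied to spectral averaging by Combes, Hislop and Mourre [13]. Their argument requires the second derivative of the operator in the parameter to be dominated by the first. For a moving boundary the second derivative contains additional tangential derivatives, which we control in Step 2.

*Proof of Theorem 4.1.* By linearity we may assume that $G$ is real and $\|G\|_N=1$, with $N$ to be chosen. In this proof $|\cdot|_\Sigma$ denotes the norm of $L^2(\Sigma_s,d\omega)$. By (4.2),
$$
\delta\|w\|^2_{L^2(O_s)}+\eta|Xw|_\Sigma^2=\operatorname{Im}F\le|F|\le C|Xw|_\Sigma . \tag{4.5}
$$

**Step 1: An approximate Cauchy–Riemann equation.** Differentiate the boundary condition in (4.1) with respect to $\eta$, and with respect to $s$ along the flow of $X$. On $\Sigma_s$ this gives
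$$
(1+i\eta X)\partial_\eta w=-iXw,\qquad (1+i\eta X)\partial_sw=-Xw-i\eta X^2w+XG .
$$
Hence $w'=(\partial_\eta-i\partial_s)w$ solves $(\mathcal H-\zeta)w'=0$ with
$$
(1+i\eta X)w'=-\eta X^2w-iXG\quad\text{on }\Sigma_s .
$$
The two terms containing $Xw$ have cancelled.

Green's second identity gives $\int_{\Sigma_s}(w\,Xw'-w'Xw)\,d\omega=0$. Consequently,
$$
\int_{\Sigma_s}G\,Xw'\,d\omega=\int_{\Sigma_s}\big(-\eta X^2w-iXG\big)Xw\,d\omega .
$$
For any smooth $g$,
$$
\frac d{ds}\int_{\Sigma_s}g\,d\omega=\int_{\Sigma_s}(\partial_sg+Xg+\kappa g)\,d\omega ,
$$
where $\kappa$ is a bounded function, namely the rate of change of $d\omega$ under the flow. Combining these formulas,
$$
(\partial_\eta-i\partial_s)F=\int_{\Sigma_s}\big(\eta\,X^2w\,Xw+2i\,XG\,Xw+iG\,X^2w+i\kappa G\,Xw\big)\,d\omega . \tag{4.6}
$$

**Step 2: Estimate of the second derivative.** Let $K=\delta^{-\sigma/2}$. We claim that
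$$
|X^2w|_\Sigma\le CK\big(|Xw|_\Sigma+1\big). \tag{4.7}
$$
The equation expresses $X^2w$ on $\Sigma_s$ through tangential derivatives of $w$ of order at most two, and of $Xw$ of order at most one. Since $w=G-i\eta Xw$ there,
$$
|X^2w|_\Sigma\le C\big(\|Xw\|_{H^2(\Sigma_s)}+1\big).
$$
Choose an integer $j\geq 1+2/\sigma$, so that $K^{1-j}\le\delta$, and put $N=2j+3$. By interpolation, the trace theorem and Lemma 4.2,
$$
\begin{aligned}
\|Xw\|_{H^2(\Sigma_s)}&\le CK|Xw|_\Sigma+CK^{1-j}\|Xw\|_{H^{2j}(\Sigma_s)}\\
&\le CK|Xw|_\Sigma+C\delta\big(\|w\|_{L^2(O_s)}+1\big).
\end{aligned}
$$
By (4.5), $\delta\|w\|_{L^2(O_s)}\le C(|Xw|_\Sigma+1)$. This proves (4.7). Inserting it in (4.6), we find
$$
|(\partial_\eta-i\partial_s)F|\le CK\big(\eta|Xw|_\Sigma^2+|Xw|_\Sigma+1\big). \tag{4.8}
$$

**Step 3: The differential inequality.** Choose $\theta\in C_0^\infty(-2,2)$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$. Put
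$$
I(\eta)=1+\int\theta(s)^2\operatorname{Im}F(s,\eta)\,ds .
$$
By (4.5),
$$
\int\theta^2\eta|Xw|_\Sigma^2\,ds\le I,\qquad \int\theta|Xw|_\Sigma\,ds\le C(I/\eta)^{1/2}.
$$
Differentiate $I$, use (4.8), and integrate the term containing $\partial_sF$ by parts. Since $|F|\le C|Xw|_\Sigma$, we obtain
$$
|I'(\eta)|\le CK\big(I+\eta^{-1/2}I^{1/2}\big)\le CK\eta^{-1/2}I .
$$
Let $\eta_0=K^{-2}$. Inequality (4.5) implies $|F|\le C/\eta$, so $I(\eta_0)\le CK^2$. Since $\int_0^{\eta_0}K\eta^{-1/2}d\eta=2$, Gronwall's inequality gives $I(\eta)\le CK^2$ for $0<\eta\le\eta_0$. In particular,
$$
\delta\int_{-1}^1\|w_{s,\eta}\|^2_{L^2(O_s)}\,ds\le C\delta^{-\sigma}. \tag{4.9}
$$

**Step 4: Passing to the limit.** By (4.5) and Lemma 4.2, $\delta\|w\|_{L^2}^2\le C(\|w\|_{L^2}+1)$. Thus, for fixed $s$ and $\delta$, the functions $w_{s,\eta}$ are bounded in $H^2(O_s)$ as $\eta\to0$. Every weak limit solves the Dirichlet problem, so $w_{s,\eta}\to w_s$ in $L^2(O_s)$. Fatou's lemma and (4.9) complete the proof. ∎

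## 5. Convergence Rates

From now on $\Omega=\{\phi<0\}$ is smooth, and $S_\varepsilon=\{|\phi|<3\varepsilon\}$. The results of Sections 2 and 4 may be stated together.

**Proposition 5.1.** *There is $N=N(\sigma)$ such that the following holds in both cases (R) and (D). For $z$ in a fixed bounded set with $\operatorname{Im}z\ge\varepsilon$, and for $U\in C^\infty(\mathbb R^d)$ independent of $s$,*
$$
\int_{-1}^1\|W_sU\|^2_{L^2(\Omega_s)}\,ds\le\frac{C\vartheta_\varepsilon}{\varepsilon\operatorname{Im}z}[U]^2,\qquad [U]^2:=\frac1\varepsilon\int_{S_\varepsilon}\sum_{j=0}^N|(\varepsilon\nabla)^jU|^2 .
$$

*Proof.* In case (R), use (2.3) and the trace inequality in $S_\varepsilon$, with $N\ge2$.

In case (D), apply Theorem 4.1 with exponent $\sigma/3$ and
$$
\varphi(y)=\varepsilon^{-1}\phi(\varepsilon y),\qquad G(y)=U(\varepsilon y),\qquad\zeta=E+\varepsilon^2z .
$$
The hypotheses on $\varphi$ hold uniformly in $\varepsilon$. We have $\|G\|_N^2\le C\varepsilon^{1-d}[U]^2$ and $\operatorname{Im}\zeta=\varepsilon^2\operatorname{Im}z\ge\varepsilon^3$. Changing variables back contributes a factor $\varepsilon^d$, and the estimate follows. ∎

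If $v\in C^\infty(\overline\Omega;\mathbb C^m)$ vanishes on $\partial\Omega$, let $\tilde v\in C_0^\infty(\mathbb R^d;\mathbb C^m)$ be an extension. Then $|\tilde v|\le C\varepsilon$ in $S_\varepsilon$, so Lemma 3.1 gives
$$
[J_\varepsilon\tilde v]\le C\varepsilon . \tag{5.1}
$$

*Proof of Theorem 1.3(i).* By elliptic regularity, $u_0\in C^\infty(\overline\Omega;\mathbb C^m)$. Let $U=J_\varepsilon\tilde u_0$. By Lemma 3.1, $U-\Psi_\varepsilon u_0=O(\varepsilon)$ in $\Omega_s$. The function $(\mathcal T_\varepsilon-z)U-\Psi_\varepsilon f$ is $O(\varepsilon)$ in $\Omega$. It is bounded in $\Omega_s\setminus\Omega$, a set of measure $O(\varepsilon)$. Now (1.3) follows from (2.2), (5.1) and Proposition 5.1. ∎

*Proof of Corollary 1.4.* Near $\partial\Omega$, take $\phi+1$ to be the gauge function of $\Omega$. Then $\Omega_s=\tau\Omega$, where $\tau=1+\varepsilon s$. Define $\varepsilon'$ by $1/\varepsilon'=1/\varepsilon+s$. Under the dilation $x\mapsto\tau x$,
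$$
T_{\varepsilon',0}\ \text{ becomes }\ \tau^2T_{\varepsilon,s},\qquad \Psi_{\varepsilon'}\ \text{ becomes }\ \Psi_\varepsilon . \tag{5.2}
$$
Since $\tau=1+O(\varepsilon)$ and $\|u_{\varepsilon'}\|_{L^2}\le C$, the function $u=u_{\varepsilon'}(\cdot/\tau)$ satisfies
$$
\|(T_{\varepsilon,s}-z)u-\Psi_\varepsilon f\|_{L^2(\Omega_s)}\le C\varepsilon^{1/2}.
$$
Thus $\|u-u_{\varepsilon,s}\|_{L^2(\Omega_s)}\le C\varepsilon^{1/2}$. Also $u_0(\cdot/\tau)-u_0=O(\varepsilon)$. With $R=1/\varepsilon$, estimate (1.3) yields
$$
\int_R^{R+1}\|u_{1/r}-\Psi_{1/r}u_0\|^2_{L^2(\Omega)}\,dr\le CR^{\sigma-1}.
$$
Chebyshev's inequality finishes the proof. ∎

**Lemma 5.2.** *Let $v\in\ker(\mathcal L_0-\mu)$ have norm one, and let $\varepsilon\le\delta\le1$. There are functions $q_s$ in the domain of $T_{\varepsilon,s}$ such that*
$$
\int_{-1}^1\Big(\|q_s-\Psi_\varepsilon v\|^2_{L^2(\Omega_s)}+\delta^{-2}\|(T_{\varepsilon,s}-\mu)q_s\|^2_{L^2(\Omega_s)}\Big)ds\le C\vartheta_\varepsilon\frac\varepsilon\delta .
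$$

*Proof.* Take $z=\mu+i\delta$, $U=J_\varepsilon\tilde v$ and $q_s=U-W_sU$. The smooth function $(\mathcal L_0-\mu)\tilde v$ vanishes in $\Omega$, so it is $O(\varepsilon)$ in $\Omega_s$. By Lemma 3.1,
$$
q_s-\Psi_\varepsilon v=-W_sU+O(\varepsilon),\qquad(T_{\varepsilon,s}-\mu)q_s=-i\delta\,W_sU+O(\varepsilon).
$$
Now apply Proposition 5.1 and (5.1), noting that $\varepsilon^2/\delta^2\le\varepsilon/\delta$. ∎

*Proof of Theorem 1.3(ii).* All operators involved are uniformly bounded, and the eigenfunctions of $\mathcal L_0$ span a dense subspace. So we may assume $v\in\ker(\mathcal L_0-\mu)$. Apply Lemma 5.2 with $\delta=\varepsilon^\gamma$ and $\sigma<1-\gamma$, and use
$$
\|(e^{-itT_{\varepsilon,s}}-e^{-it\mu})q_s\|\le|t|\,\|(T_{\varepsilon,s}-\mu)q_s\| .\qquad∎
$$

**Remark 5.3.** Take $A=I$, $V=b=E=0$ and $\Psi=1$, and choose $f$ with $\partial u_0/\partial n\not\equiv0$. For $0\le s\le\varepsilon$, condition (R) is a Robin condition with coefficient $s/\varepsilon\in[0,1]$. These solutions form a compact set, independent of $\varepsilon$, that does not contain $u_0$. Thus exceptional parameters exist, and the left side of (1.3) is at least $c\varepsilon$.

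The Dirichlet problem has exceptional parameters too, as is easily seen for $d=1$. Let $\psi$ be a real periodic or antiperiodic eigenfunction at the edge of an internal gap. It has a zero, which we translate to the origin. If $\Omega=(0,1)$ and $1/\varepsilon\in\mathbb N$, then $\psi(x/\varepsilon)$ satisfies the Dirichlet condition. For $f=1$ the solution is $-z^{-1}\psi(x/\varepsilon)$, and its envelope does not vanish on $\partial\Omega$.

## 6. Eigenvalues and Eigenfunctions

Write $\Pi=\Pi_{\varepsilon,s}(\mu,\delta)$. Theorem 1.5(i) follows at once from Lemma 5.2, because
$$
\|(I-\Pi)q_s\|\le\delta^{-1}\|(T_{\varepsilon,s}-\mu)q_s\| .
$$
For part (ii) we construct an approximate inverse of $\mathcal T_\varepsilon-\mu$ whose values are small near $\partial\Omega$.

In this section $\Psi$ is complete, $\|\cdot\|$ is the $L^2$ norm, and $\mathcal H_\varepsilon=\varepsilon^2\mathcal L_\varepsilon+V(x/\varepsilon)$ acts in $L^2(\mathbb R^d)$. We will use the standard strip inequality
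$$
\int_{\{\operatorname{dist}(x,\partial\Omega_s)<t\}}|g|^2\le Ct\,\|g\|\,\|g\|_{H^1}, \tag{6.1}
$$
which holds for $g\in H^1(\Omega_s)$ and for $g\in H^1(\mathbb R^d)$.

**Lemma 6.1.** *For each small $\rho>0$ there is $a\in(0,1)$, independent of $\varepsilon$, with the following property. To each $f$ in the range of $\mathbf 1_{[E-a,E+a]}(\mathcal H_\varepsilon)$ one can assign linearly a function $w\in H^1(\mathbb R^d;\mathbb C^m)$ such that*
$$
\|w\|\le\|f\|,\qquad\varepsilon\|\nabla w\|\le\rho\|f\|,\qquad\|f-\Psi_\varepsilon w\|\le\rho\|f\| .
$$

*Proof.* By scaling, take $\varepsilon=1$. We use the Bloch decomposition [19]
$$
f(y)=(2\pi)^{-d}\int e^{ik\cdot y}\tilde f(k,y)\,dk
$$
over a period cell that contains $\mathcal K$ in its interior. It is unitary and transforms $\mathcal H$ into the operators $\mathcal H(k)=e^{-ik\cdot y}\mathcal He^{ik\cdot y}$ on the torus. For $k_0\in\mathcal K$, let $P_{k_0}$ be the orthogonal projection onto $\ker(\mathcal H(k_0)-E)$.

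Suppose that $g_n$ are unit vectors with $(\mathcal H(k_n)-E)g_n\to0$. Along a subsequence, $k_n\to k_0$ and $g_n$ converges to a unit vector in $\ker(\mathcal H(k_0)-E)$. Completeness forces $k_0\in\mathcal K$. It follows that, if $a$ is small, $\tilde f(k)$ vanishes unless $|k-k_0|<\rho$ for some $k_0\in\mathcal K$, and in that case
$$
\|(I-P_{k_0})\tilde f(k)\|\le\rho\|\tilde f(k)\| .
$$
Write $P_{k_0}\tilde f(k)=\sum_\alpha c_\alpha(k)e^{-ik_0\cdot y}\psi_\alpha$, the sum being over $\psi_\alpha\in\mathcal N_{k_0}$. Define
$$
w_\alpha(y)=(2\pi)^{-d}\int_{|k-k_0|<\rho}e^{i(k-k_0)\cdot y}c_\alpha(k)\,dk .
$$
The three estimates follow from Plancherel's theorem. ∎

**Lemma 6.2.** *There are linear maps $\mathcal U:L^2(\mathbb R^d)\to C^\infty(\mathbb R^d)$ and $P:L^2(\mathbb R^d)\to\ker(\mathcal L_0-\mu)$, independent of $s$ and $\delta$, such that:*

*(a) $\|\mathcal Uf\|\le C_1\|f\|$;*

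*(b) $|(\varepsilon\nabla)^j\mathcal Uf(x)|^2\le C(j)\,\ell_\varepsilon\varepsilon^{4-d}\|f\|^2$ for $x\in S_\varepsilon$ and $j\ge0$;*

*(c) if $\delta\le1$, $f\in\operatorname{ran}\Pi$ is extended by zero, and $Pf=0$, then*
$$
\|(\mathcal T_\varepsilon-\mu)\mathcal Uf-f\|_{L^2(\Omega_s)}\le\tfrac14\|f\| .
$$

*Proof.* **Step 1: Construction.** Let $\rho$ be small and $\Lambda$ large. Both will be fixed in Step 3, independently of $\varepsilon$. With $a$ as in Lemma 6.1, split $f=f_1+f_2+f_3$ according to the spectrum of $\mathcal H_\varepsilon$. Here $f_1$ corresponds to $[E-a,E+a]$, $f_3$ to $(\Lambda,\infty)$, and $f_2$ to the rest. Let $w$ be the function assigned to $f_1$.

Let $Q$ and $Q_0$ be the spectral projections of $\mathcal L_0$ for $\{|\lambda|\le\rho^{1/2}\varepsilon^{-2}\}$ and $\{\mu\}$, respectively. Put
$$
Pf=Q_0(w|_\Omega),\qquad v=(\mathcal L_0-\mu)^{-1}(Q-Q_0)(w|_\Omega),
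$$
the inverse being taken on the orthogonal complement of the kernel. Extend $v$ to $\mathbb R^d$ by a fixed linear operator that is bounded on every $H^j$. Define
$$
\mathcal Uf=J_\varepsilon v+\varepsilon^2(\mathcal H_\varepsilon-E-\varepsilon^2\mu)^{-1}f_2 . \tag{6.2}
$$

By elliptic regularity, every finite combination $g$ of eigenfunctions of $\mathcal L_0$ satisfies
$$
\|g\|_{H^j}\le C(j)\,\|(1+|\mathcal L_0|)^{j/2}g\| . \tag{6.3}
$$
Hence, for small $\varepsilon$,
$$
\|v\|_{H^{2+j}}\le C(j)\,(\rho^{1/4}/\varepsilon)^j\|f\|,\qquad j\ge0, \tag{6.4}
$$
with constants independent of $\rho$. The second term of (6.2) has norm at most $2\varepsilon^2a^{-1}\|f\|$. This proves (a).

**Step 2: Proof of (b).** The second term of (6.2) has spectral support below $\Lambda$. Interior regularity and the Sobolev inequality at scale $\varepsilon$ bound each of its derivatives $(\varepsilon\nabla)^j$ pointwise by $C(j)\varepsilon^{2-d/2}\|f\|$.

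For the first term, write $v=\sum_kv_k$, where $v_k$ contains the eigenvalues with $4^k\le1+|\lambda|<4^{k+1}$. Only indices with $2^k\le\varepsilon^{-1}$ occur. Let $w_k$ be the corresponding spectral components of $w|_\Omega$. By (6.3) and the Gagliardo–Nirenberg inequality,
$$
\|\nabla^jv_k\|_{L^\infty}\le C(j)\,2^{k(j+\frac d2-2)}\|w_k\| .
$$
For $j\ge1$, the Cauchy–Schwarz inequality now gives
$$
\|(\varepsilon\nabla)^jv\|_{L^\infty}\le C(j)\,\varepsilon\sum_k2^{k(\frac d2-1)}\|w_k\|\le C(j)\,\ell_\varepsilon^{1/2}\varepsilon^{2-\frac d2}\|f\| .
$$
Since $v=0$ on $\partial\Omega$, we also have $|v|\le C\|\varepsilon\nabla v\|_{L^\infty}$ in $S_\varepsilon$. Lemma 3.1 gives (b).

**Step 3: Proof of (c).** Let $\|f\|=1$. Constants in this step are independent of $\rho$ and $\Lambda$. We have
$$
\begin{aligned}
(\mathcal T_\varepsilon-\mu)\mathcal Uf-f={}&(\Psi_\varepsilon w-f_1)+\big[(\mathcal T_\varepsilon-\mu)J_\varepsilon v-\Psi_\varepsilon(\mathcal L_0-\mu)v\big]\\
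&+\Psi_\varepsilon\big[(\mathcal L_0-\mu)v-w\big]-f_3\\
={}&R_1+R_2+R_3+R_4 .
\end{aligned}
$$
Lemma 6.1 gives $\|R_1\|\le\rho$. Lemma 3.1 and (6.4) give $\|R_2\|\le C\rho^{1/4}$.

Since $Pf=0$, we have $R_3=-\Psi_\varepsilon(I-Q)w$ in $\Omega$. Let $\theta$ be a cut-off that vanishes on $\partial\Omega$ and equals one at distance $\varepsilon\rho^{-1/2}$ from it. By (6.1) and Lemma 6.1,
$$
\|(1-\theta)w\|_{L^2(\Omega)}\le C\rho^{1/4},\qquad\varepsilon\|\nabla(\theta w)\|_{L^2(\Omega)}\le C\rho^{1/2}.
$$
As $\theta w\in H^1_0(\Omega)$, the second bound and the spectral theorem give $\|(I-Q)\theta w\|\le C\rho^{1/4}$. Thus $\|R_3\|_{L^2(\Omega)}\le C\rho^{1/4}$. The set $\Omega_s\setminus\Omega$ lies in a strip of width $C\varepsilon$. By (6.1) and (6.4), the norm of $R_3$ there is at most $C\rho^{1/8}$.

Finally, $f\in\operatorname{ran}\Pi$ implies $\varepsilon\|\nabla f\|_{L^2(\Omega_s)}\le C$. This follows from the quadratic form of $T_{\varepsilon,s}$, together with the trace inequality in case (R). Let $\theta$ now be a cut-off that vanishes on $\partial\Omega_s$ and equals one at distance $\varepsilon\Lambda^{-1/4}$ from it. Then
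$$
\|(1-\theta)f\|\le C\Lambda^{-1/8},\qquad \varepsilon\|\nabla(\theta f)\|_{L^2(\mathbb R^d)}\le C\Lambda^{1/4}.
$$
The spectral theorem for $\mathcal H_\varepsilon$ gives $\|R_4\|\le C\Lambda^{-1/8}$.

Choosing $\rho$ small and $\Lambda$ large proves (c). ∎

*Proof of Theorem 1.5(ii).* Let $z=\mu+i\delta$ and $\delta_0=\min\{1,(12C_1)^{-1}\}$. Take $f\in\operatorname{ran}\Pi$ with $Pf=0$, and put $U=\mathcal Uf$. In $\Omega_s$,
$$
(\mathcal T_\varepsilon-\mu)U=(T_{\varepsilon,s}-z)(U-W_sU)+i\delta U .
$$
The operator $\Pi(T_{\varepsilon,s}-z)$ has norm at most $2\delta$. Applying $\Pi$ and using Lemma 6.2(a) and (c), we get
$$
\|f\|\le\tfrac14\|f\|+3\delta C_1\|f\|+2\delta\|W_s\mathcal Uf\| .
$$
Thus $\|f\|\le4\delta\|W_s\mathcal Uf\|$ on a subspace of dimension at least $\operatorname{rank}\Pi-m_\mu$.

Let $\{e_n\}$ be a fixed orthonormal basis of $L^2(\mathbb R^d)$. The Hilbert–Schmidt norm does not depend on the basis, so
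$$
(\operatorname{rank}\Pi-m_\mu)_+\le16\delta^2\sum_n\|W_s\mathcal Ue_n\|^2 .
$$
By Lemma 6.2(b) and Parseval's identity,
$$
\sum_n|(\varepsilon\nabla)^j\mathcal Ue_n(x)|^2\le C(j)\,\ell_\varepsilon\varepsilon^{4-d}\qquad\text{for }x\in S_\varepsilon .
$$
Hence $\sum_n[\mathcal Ue_n]^2\le C\ell_\varepsilon\varepsilon^{4-d}$. The functions $\mathcal Ue_n$ do not depend on $s$, so Proposition 5.1 applies to each of them. We conclude that
$$
\int_{-1}^1(\operatorname{rank}\Pi-m_\mu)_+\,ds\le C\delta^2\,\frac{\vartheta_\varepsilon}{\varepsilon\delta}\,\ell_\varepsilon\varepsilon^{4-d}=C\vartheta_\varepsilon\ell_\varepsilon\,\delta\,\varepsilon^{3-d}.\qquad∎
$$

*Proof of Corollary 1.6.* Take $\delta=\varepsilon^\gamma$ and $\sigma<\min\{\gamma,1-\gamma\}$. Since $\langle\Psi^*\Psi\rangle=I$, the map $v\mapsto\Psi_\varepsilon v$ is asymptotically isometric on $\ker(\mathcal L_0-\mu)$. By Theorem 1.5(i), outside a set of $s$ of vanishing measure, $\Pi$ differs from the identity by $o(1)$ on the image of this map. Hence $\operatorname{rank}\Pi\ge m_\mu$. For $d\le3$, Theorem 1.5(ii) gives the opposite inequality outside another such set. This proves (a).

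If $d=2$, cover $[-M,M]$ by finitely many intervals of radius $\delta_0(\mu)$ with centers $\mu\in[-M,M]$. By Theorem 1.5(ii), outside a set of measure $O(\vartheta_\varepsilon\ell_\varepsilon\varepsilon)$, each interval contains at most $m_\mu$ eigenvalues. These are the eigenvalues found in (a), which proves (b).

For the last assertion, use (5.2). The factor $\tau^2$ moves bounded eigenvalues by $O(\varepsilon)$. It therefore suffices to apply (a) and (b) with $M+1$ in place of $M$, and with one exponent on each side of $\gamma$. ∎

**Remark 6.3.** Suppose that $E$ lies above the bottom of the spectrum of $\mathcal H$. Let $E_j(\varepsilon)$ be the $j$th Dirichlet eigenvalue of $\varepsilon^2\mathcal L_\varepsilon+V(x/\varepsilon)$ in $\Omega$. It is continuous in $\varepsilon$. By the min–max principle, it tends to the bottom of the spectrum as $\varepsilon\to0$, and to infinity as $j\to\infty$.

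Therefore every real $\mu$ satisfies $E_j(\varepsilon)=E+\varepsilon^2\mu$ for some $j$ and arbitrarily small $\varepsilon$; compare [10]. In other words, every real number is an eigenvalue of $T_{\varepsilon,0}$ along some sequence $\varepsilon\to0$. So Corollary 1.6(b) cannot hold for all small $\varepsilon$, even in a disk.
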